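\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Adm}{\mathscr{A}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmc}{{\mathrm c}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cost}[3]{{\mathcal C_{#1}(#2,#3)}}
\newcommand{\Gain}[3]{{\mathcal M_{#1}(#2,#3)}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} \emph{#2}}

\newtheorem{teor}{Theorem}[section]
\newtheorem*{tteor}{Theorem}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teor]{Remark}

\title{A short proof of the contraction of transportation costs\\
for Fokker-Planck equations with monotone drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

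\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \textsc{Natile-Peletier-Savar\'e} on
the contraction of general transportation costs between measure-valued
solutions of a Fokker-Planck equation with a $\lambda$-monotone drift.
We mollify the two solutions, leave the drift untouched, and differentiate the
optimal cost in time. The derivative is then estimated by the second derivative
test for one smooth function of $d+1$ real variables. No auxiliary differential
or stochastic equation is solved, and Kantorovich duality is the only tool
beyond basic measure theory. The summability assumption of the original theorem
is not needed.
\end{abstract}

\section{Introduction}

This note gives an elementary proof of uniqueness and contraction for
probability solutions of
\begin{equation}\label{eq:FP}
  \partial_t\rho-\Delta\rho-\nabla\cdot(\rho B)=0\quad\text{in }\Rd\times(0,+\infty).
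\end{equation}
Of the drift $B:\Rd\to\Rd$ we only ask that it be Borel and that, for some
$\lambda\in\R$,
\begin{equation}\label{eq:mon}
  \langle B(x)-B(y),x-y\rangle\ge\lambda|x-y|^2\quad\text{for all }x,y\in\Rd.
\end{equation}
Such a field may be discontinuous and may grow arbitrarily fast, but it is
locally bounded (Lemma~\ref{le:bounded}). By a \emph{solution} we mean a weakly
continuous curve $(\rho_t)_{t\ge0}$ in the space $\PP(\Rd)$ of Borel probability
measures such that
\begin{equation}\label{eq:weak}
  \int_0^{+\infty}\!\!\int_\Rd\big(\partial_t\xi+\Delta\xi-B\cdot\nabla\xi\big)\,\d\rho_t\,\d t=0
  \quad\text{for all }\xi\in C^\infty_\rmc(\Rd\times(0,+\infty)).
\end{equation}
The general theory of such solutions can be found in \cite{BKRS}.

A \emph{cost function} is a continuous nondecreasing
$h:[0,+\infty)\to[0,+\infty)$ with $h(0)=0$. We write $h_s(r):=h(\rme^s r)$ and
\[
  \Cost h{\mu^1}{\mu^2}:=\inf_\pi\int_{\Rd\times\Rd}h(|x_1-x_2|)\,\d\pi\in[0,+\infty],
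\]
where $\pi$ runs over the couplings of $\mu^1,\mu^2\in\PP(\Rd)$. For $h(r)=r^p$,
$p\ge1$, this is the $p$-th power of the Wasserstein distance $W_p$.
When $B$ is a gradient, contraction in $W_2$ belongs to the theory of gradient
flows \cite{JKO,AGS}. \textsc{Natile}, \textsc{Peletier}, and \textsc{Savar\'e}
\cite[Theorem 1.1]{NPS} proved contraction for every $h$ and every $B$ as above,
in the class of solutions with
\begin{equation}\label{eq:summ}
  \int_{t_0}^{t_1}\!\!\int_\Rd|B(x)-\lambda x|\,\d\rho_t\,\d t<+\infty
  \quad\text{whenever }0<t_0<t_1<+\infty.
\end{equation}

\paragraph{Three known approaches to the contraction estimate.}
\begin{enumerate}
\item The proof in \cite{NPS}, which develops an idea of \cite{PP} and is
  extended in \cite{Manita}, carries Kantorovich potentials along the backward
  Kolmogorov equation. A maximum principle in doubled variables shows that they
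  remain admissible. This requires smooth, bounded, monotone approximations of
  the drift, an existence theorem and a gradient bound for the backward
  equation and, for general discontinuous $B$, the regularity theorem of
  \cite{BKR}.

\item Synchronous coupling drives two diffusion processes by one Brownian
  motion. The computation is very short once the processes are given. To reach
  an arbitrary solution of \eqref{eq:weak}, however, one needs the superposition
  principle \cite{Figalli,Trevisan,BRS} together with a Yamada-Watanabe
  construction, or else a separate uniqueness theorem. In the PDE version
  described by \textsc{Fournier} and \textsc{Perthame} \cite{FP} one solves an
  equation on $\Rd\times\Rd$ and identifies its marginals through uniqueness for
  \eqref{eq:FP}, which is part of what has to be proved here.

\item One can differentiate the dual formula for the cost in time, keeping the
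  optimal potentials frozen. \textsc{Alfonsi}, \textsc{Corbetta}, and
  \textsc{Jourdain} \cite{ACJ} justify this for jump processes. It is used in
  \cite{NSS} for logarithmic costs and solutions with Sobolev densities, and in
  \cite{Morange} for $W_p$ and Lipschitz coefficients; see also the dual method
  in \cite{FP}. The obstacle in our setting is that optimal potentials need not
  be $C^2$, so they cannot be inserted in \eqref{eq:weak}.
\end{enumerate}
Our argument is closest to the third approach, and it removes this obstacle
without proving any regularity of the solutions or of the potentials.

\paragraph{Main result.}
We obtain the theorem of \cite{NPS}, with no need for \eqref{eq:summ}.

\begin{teor}\label{thm:main}
  Let $B$ be a Borel field satisfying \eqref{eq:mon} and let $h$ be a cost
  function. Any two solutions $\rho^1,\rho^2$ of \eqref{eq:weak} obey
  \begin{equation}\label{eq:main}
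    \Cost{h_{\lambda t}}{\rho^1_t}{\rho^2_t}\le\Cost h{\rho^1_0}{\rho^2_0}
    \quad\text{for all }t\ge0.
  \end{equation}
  Consequently a solution is determined by its initial value.
\end{teor}

The consequences drawn in \cite{NPS} follow as well.

\begin{cor}\label{cor:main}
  Let $B,h,\rho^1,\rho^2$ be as in Theorem \ref{thm:main}.
  \begin{enumerate}[a)]
  \item If $\lambda\ge0$, then
    $\Cost h{\rho^1_t}{\rho^2_t}\le\Cost h{\rho^1_0}{\rho^2_0}$.
  \item If $h_{\lambda t}\ge\rme^{p\lambda t}h$ for some $p>0$, then
    $\Cost h{\rho^1_t}{\rho^2_t}\le\rme^{-p\lambda t}\,\Cost h{\rho^1_0}{\rho^2_0}$.
    In particular $W_p(\rho^1_t,\rho^2_t)\le\rme^{-\lambda t}\,W_p(\rho^1_0,\rho^2_0)$
    for $p\ge1$.
  \item If $\lambda>0$, there is at most one stationary solution in $\PP(\Rd)$.
  \end{enumerate}
\end{cor}

The contribution of this note is the proof. That \eqref{eq:summ} can be dropped
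is a by-product, and is to be expected from the known results under one-sided
conditions on the drift \cite[Chapter 9]{BKRS}, \cite{BRS}.

\paragraph{Strategy of the proof: mollified solutions and a perturbation of the
optimal coupling.}
We turn the cost upside down, so that it can be taken with compact support. For
a bounded continuous $k:\Rd\times\Rd\to[0,+\infty)$ let
\[
  \Gain k{\mu^1}{\mu^2}:=\sup_\pi\int_{\Rd\times\Rd}k\,\d\pi,
\]
again over all couplings. A dilation will remove $\lambda$ at the price of
time-dependent coefficients. We therefore consider the operator
\begin{equation}\label{eq:L}
  L_t\zeta:=a(t)\Delta\zeta-b_t\cdot\nabla\zeta
\end{equation}
and the equation
\begin{equation}\label{eq:sigma}
  \int_\Rd\zeta\,\d\sigma_t-\int_\Rd\zeta\,\d\sigma_s
  =\int_s^t\!\!\int_\Rd L_r\zeta\,\d\sigma_r\,\d r
  \quad\text{for }\zeta\in C^\infty_\rmc(\Rd),\ 0\le s\le t\le T.
\end{equation}
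In two variables we use the usual generator of the synchronous coupling,
\[
  \LL_tk:=a(t)\Delta_{12}k-b_t(x_1)\cdot\nabla_{x_1}k-b_t(x_2)\cdot\nabla_{x_2}k,
  \qquad
  \Delta_{12}k(x_1,x_2):=\Delta_z\,k(x_1+z,x_2+z)\big|_{z=0}.
\]
The next statement gives the estimate that such a coupling would provide,
without constructing it. Monotonicity plays no role in it.

\begin{teor}\label{thm:key}
  Let $a:[0,T]\to[0,+\infty)$ be continuous and let $b:\Rd\times[0,T]\to\Rd$ be
  Borel and bounded on compact sets. Let $\sigma^1,\sigma^2:[0,T]\to\PP(\Rd)$ be
  weakly continuous and satisfy \eqref{eq:sigma}. If
  $k\in C^\infty_\rmc(\Rd\times\Rd)$ is nonnegative and $\LL_tk\ge-\eta$ on
  $\Rd\times\Rd$ for a constant $\eta$ and all $t\in[0,T]$, then
  \[
    \Gain k{\sigma^1_T}{\sigma^2_T}\ge\Gain k{\sigma^1_0}{\sigma^2_0}-\eta T.
  \]
\end{teor}

To prove it we differentiate $\mathcal M_k$ along the mollified solutions. The
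convolution passes to the optimal potentials and makes them legitimate test
functions. We then move each point of an optimally coupled pair along the drift,
\emph{evaluated at the position that the point had before mollification}, and
translate both points by a common vector. The expected gap in the Kantorovich
constraint is a smooth function of this perturbation, it is minimal when the
perturbation vanishes, and this gives the bound on the derivative.

Several ingredients are borrowed. The frozen potentials come from the third
approach above. The common translation and the dilation appear in \cite{NPS},
where the latter is credited to \cite{CT}. Mollifying the solution instead of the
field is also the first step in the proofs of the superposition principle
\cite[Chapter 8]{AGS}, \cite{Figalli,Trevisan}. We have not found in the
literature their combination in Section \ref{sec:key}.

\paragraph{Plan of the paper.}
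Section \ref{sec:prelim} contains four routine lemmas. Theorem \ref{thm:key} is
proved in Section \ref{sec:key}, and Section \ref{sec:main} deduces Theorem
\ref{thm:main} from it by an explicit choice of $k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compactly supported potentials in Kantorovich duality}

The result we quote is the following; see \cite[Theorem 5.10]{Villani} or
\cite[Section 1.6]{Santambrogio}, applied to the cost $\sup k-k$.

\begin{tteor}[Kantorovich duality]
  Let $k$ be bounded and uniformly continuous and let $\mu^1,\mu^2\in\PP(\Rd)$.
  The supremum defining $\Gain k{\mu^1}{\mu^2}$ is attained. It equals the
  minimum of $\sum_j\int\psi^j\,\d\mu^j$ over all bounded continuous
  $\psi^1,\psi^2$ with $\psi^1(x_1)+\psi^2(x_2)\ge k(x_1,x_2)$ everywhere, and
  this minimum is attained too.
\end{tteor}

\begin{lemma}\label{le:dual}
  Let $k\ge0$ be continuous and supported in $K\times K$, where $K$ is a closed
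  ball. Let $\Adm$ be the set of pairs of continuous functions
  $\phi^1,\phi^2:\Rd\to[0,\max k]$ that vanish outside $K$ and satisfy
  $\phi^1(x_1)+\phi^2(x_2)\ge k(x_1,x_2)$ everywhere. Then
  \begin{equation}\label{eq:dual}
    \Gain k{\mu^1}{\mu^2}=\min_{(\phi^1,\phi^2)\in\Adm}\ \sum_{j=1}^2\int_\Rd\phi^j\,\d\mu^j.
  \end{equation}
\end{lemma}
\begin{proof}
  Take an optimal pair $\psi^1,\psi^2$. Since $\inf\psi^1+\inf\psi^2\ge0$, we
  can make both functions nonnegative by moving a constant from one to the
  other. Set
  \[
    \phi^1(x_1):=\sup_{x_2}\big(k(x_1,x_2)-\psi^2(x_2)\big)^+,\qquad
    \phi^2(x_2):=\sup_{x_1}\big(k(x_1,x_2)-\phi^1(x_1)\big)^+.
  \]
  These functions inherit the modulus of continuity of $k$ and form a pair in
  $\Adm$. Moreover $\phi^1\le\psi^1$, and $\phi^2\le\psi^2$ because
  $\phi^1(x_1)+\psi^2(x_2)\ge k(x_1,x_2)$. So the new pair is optimal.
\end{proof}

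\subsection{Reduction to regular costs}

Call a cost function \emph{regular} if it has the form
\begin{equation}\label{eq:regular}
  h(r)=\theta(0)-\theta(r^2),\qquad
  \theta\in C^\infty(\R),\quad\theta'\le0,\quad
  \theta=0\text{ on }[R^2,+\infty)\text{ for some }R>0.
\end{equation}

\begin{lemma}\label{le:cost}
  Let $\mu^1,\mu^2,\nu^1,\nu^2\in\PP(\Rd)$. If
  $\Cost h{\mu^1}{\mu^2}\le\Cost h{\nu^1}{\nu^2}$ for all regular $h$, then the
  same is true for all cost functions $h$.
\end{lemma}
\begin{proof}
  Let $h^n(r):=h(\min(r,n))$. Mollifying $s\mapsto h(n)-h^n(\sqrt{s^+})$ shows
  that $h^n$ is a uniform limit of regular costs, so the inequality holds for
  $h^n$. Hence there are couplings $\pi_n$ of $\mu^1,\mu^2$ with
  \[
    \int h^m(|x_1-x_2|)\,\d\pi_n\le\int h^n(|x_1-x_2|)\,\d\pi_n
    \le\Cost h{\nu^1}{\nu^2}+\frac1n\quad\text{for }m\le n.
  \]
  Having fixed marginals, the $\pi_n$ are tight, and a subsequence converges
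  weakly to a coupling $\pi$. As $h^m$ is bounded and continuous,
  $\int h^m(|x_1-x_2|)\,\d\pi\le\Cost h{\nu^1}{\nu^2}$. Let $m\uparrow+\infty$
  and use monotone convergence.
\end{proof}

\subsection{Local bounds and rescaling}

By \eqref{eq:mon} the field $A(x):=B(x)-\lambda x$ is monotone.

\begin{lemma}\label{le:bounded}
  $A$ is bounded on bounded sets.
\end{lemma}
\begin{proof}
  Given $x\in[-N,N]^d$, choose a vertex $y$ of $[-N-1,N+1]^d$ with
  $y_iA_i(x)\ge0$ for all $i$. Then
  $|A(x)|\le\langle A(x),y-x\rangle\le\langle A(y),y-x\rangle\le\sqrt d\,(2N+1)|A(y)|$,
  and there are finitely many vertices.
\end{proof}

\begin{lemma}\label{le:rescale}
  Let $\rho$ be a solution of \eqref{eq:weak} and let $\sigma_t$ be the image of
  $\rho_t$ under $x\mapsto\rme^{\lambda t}x$. Then $\sigma$ is weakly continuous
  and satisfies \eqref{eq:sigma} for every $T>0$, with
  \begin{equation}\label{eq:ab}
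    a(t):=\rme^{2\lambda t},\qquad b_t(x):=\rme^{\lambda t}A(\rme^{-\lambda t}x).
  \end{equation}
\end{lemma}
\begin{proof}
  Weak continuity is inherited from $\rho$. For $\zeta\in C^\infty_\rmc(\Rd)$
  the chain rule gives
  \[
    (\partial_t+\Delta-B\cdot\nabla)\big[\zeta(\rme^{\lambda t}x)\big]=(L_t\zeta)(\rme^{\lambda t}x).
  \]
  Take $\xi(x,t)=\chi(t)\zeta(\rme^{\lambda t}x)$ in \eqref{eq:weak}, with
  $\chi\in C^\infty_\rmc(0,T)$. We find that $t\mapsto\int\zeta\,\d\sigma_t$,
  which is continuous on $[0,T]$, has the distributional derivative
  $\int L_t\zeta\,\d\sigma_t$. This derivative is bounded by Lemma
  \ref{le:bounded}, and \eqref{eq:sigma} follows.
\end{proof}

\section{A comparison result for the forward equation}\label{sec:key}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Let $K$ be a closed ball such that $k$ is supported in $K\times K$, and let $K'$
be its closed $1$-neighbourhood. Fix $\eps\in(0,1)$ and a smooth even
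probability density $\kappa$ supported in $\{|x|\le\eps\}$. Identifying
densities with measures, we set
\[
  u^j_t(y):=\int_\Rd\kappa(y-x)\,\d\sigma^j_t(x),\qquad F(t):=\Gain k{u^1_t}{u^2_t}.
\]

\step1{$F$ is Lipschitz, and for a.e.\ $t$ every pair $(\phi^1,\phi^2)\in\Adm$
that is optimal for $u^1_t,u^2_t$ satisfies}
\begin{equation}\label{eq:derivative}
  F'(t)=\sum_{j=1}^2\int_\Rd L_t(\kappa*\phi^j)\,\d\sigma^j_t.
\end{equation}
The choice $\zeta=\kappa(y-\cdot)$ in \eqref{eq:sigma} gives
\[
  u^j_t(y)-u^j_s(y)=\int_s^tw^j_r(y)\,\d r,\qquad
  w^j_r(y):=\int_\Rd L_r\big[\kappa(y-\cdot)\big]\,\d\sigma^j_r,
\]
and $w^j$ is Borel and bounded on $K\times[0,T]$. Thus $t\mapsto u^j_t(y)$ is
Lipschitz, uniformly in $y\in K$. By \eqref{eq:dual}, $F$ is an infimum of
uniformly Lipschitz functions, hence Lipschitz.

By the theorems of Lebesgue and Fubini, almost every $t\in(0,T)$ has the
following property: $F'(t)$ exists, and $\partial_tu^j_t(y)=w^j_t(y)$ for a.e.\
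$y\in K$ and $j=1,2$. Fix such a $t$, and then an optimal pair at that time. The
function
\[
  s\mapsto\sum_j\int_K\phi^ju^j_s\,\d y-F(s)
\]
is nonnegative and vanishes at $s=t$. Differentiating at $s=t$, by dominated
convergence, we get $F'(t)=\sum_j\int_K\phi^jw^j_t\,\d y$. By Fubini's theorem
this is \eqref{eq:derivative}.

\step2{undoing the mollification.}
For any $t\in[0,T]$, let $Y=(Y_1,Y_2)$ be a random vector whose law is an
optimal coupling of $u^1_t,u^2_t$, so that $\E\,k(Y)=F(t)$. Given $Y$, draw
$X_1,X_2$ independently, $X_j$ with law
$\kappa(Y_j-x)\,\sigma^j_t(\d x)/u^j_t(Y_j)$; the denominator is almost surely
positive. Then
\begin{equation}\label{eq:law}
  (X_j,Y_j)\ \text{has law}\ \kappa(y-x)\,\sigma^j_t(\d x)\,\d y,\qquad j=1,2.
\end{equation}
In particular $X=(X_1,X_2)$ couples $\sigma^1_t,\sigma^2_t$, and
$|X_j-Y_j|\le\eps$. Conversely, any coupling of $\sigma^1_t,\sigma^2_t$ becomes
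a coupling of $u^1_t,u^2_t$ when independent variables of density $\kappa$ are
added to its components. These two constructions show that
\begin{equation}\label{eq:close}
  \big|F(t)-\Gain k{\sigma^1_t}{\sigma^2_t}\big|\le2\eps\operatorname{Lip}(k)
  \quad\text{for all }t\in[0,T].
\end{equation}

\step3{$F'(t)\ge-\eta-C\eps$ for a.e.\ $t$, with $C$ independent of $t$ and $\eps$.}
Take $t,\phi^1,\phi^2$ as in Step 1 and $X,Y$ as in Step 2. Let $v$ be the
bounded field equal to $b_t$ on $K'$ and to $0$ elsewhere. For
$(\tau,z)\in\R\times\Rd$ define
\begin{align*}
  \Phi(\tau,z)&:=\sum_j\E\,\phi^j\big(Y_j-\tau v(X_j)+z\big),\\
  \Psi(\tau,z)&:=\E\,k\big(Y_1-\tau v(X_1)+z,\ Y_2-\tau v(X_2)+z\big).
\end{align*}
The constraint in $\Adm$ gives $\Phi\ge\Psi$, and optimality gives
$\Phi(0,0)=F(t)=\Psi(0,0)$. Using \eqref{eq:law} and integrating first in $y$,
we find
\begin{equation}\label{eq:Phi}
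  \Phi(\tau,z)=\sum_j\int_\Rd(\kappa*\phi^j)\big(x-\tau v(x)+z\big)\,\d\sigma^j_t(x).
\end{equation}
Since $v$ is bounded and $\kappa*\phi^j$ and $k$ are smooth with compact
support, $\Phi$ and $\Psi$ are smooth and may be differentiated under the
integral sign. At the origin, where $\Phi-\Psi$ is minimal, we have
$\partial_\tau(\Phi-\Psi)=0$ and $\Delta_z(\Phi-\Psi)\ge0$. Hence
\[
  \big(\partial_\tau+a(t)\Delta_z\big)\Phi(0,0)\ge\big(\partial_\tau+a(t)\Delta_z\big)\Psi(0,0).
\]
By \eqref{eq:Phi} and \eqref{eq:derivative} the left side is $F'(t)$, because
$v=b_t$ on the support of $\kappa*\phi^j$. Computing the right side, we obtain
\[
  F'(t)\ge\E\Big[a(t)\Delta_{12}k(Y)-\sum_jv(X_j)\cdot\nabla_{x_j}k(Y)\Big].
\]
Now replace $Y$ by $X$ in the derivatives of $k$. The error is at most $C\eps$,
where $C$ depends only on $k$, $\max a$, and $\sup_{K'\times[0,T]}|b|$. Since $k$
is supported in $K\times K$, the bracket becomes $\LL_tk(X)$, which is at least
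$-\eta$.

\step4{conclusion.}
Steps 1 and 3 give $F(T)\ge F(0)-(\eta+C\eps)T$. Use \eqref{eq:close} at the
times $0$ and $T$ and let $\eps\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $T>0$ and let $\sigma^1,\sigma^2,a,b$ be given by Lemma \ref{le:rescale}.
Each $b_t$ is monotone, and $b$ is bounded on compact sets by Lemma
\ref{le:bounded}. Since $\sigma^j_0=\rho^j_0$ and
$\Cost h{\sigma^1_T}{\sigma^2_T}=\Cost{h_{\lambda T}}{\rho^1_T}{\rho^2_T}$,
estimate \eqref{eq:main} at time $T$ reads
\begin{equation}\label{eq:goal}
  \Cost h{\sigma^1_T}{\sigma^2_T}\le\Cost h{\sigma^1_0}{\sigma^2_0}.
\end{equation}
By Lemma \ref{le:cost} we may assume that $h$ is regular, with $\theta$ and $R$
as in \eqref{eq:regular}.

\step1{choice of $k$.}
For $\delta\in[0,1]$ let
\[
  k_\delta:=\theta(q),\qquad q(x_1,x_2):=|x_1-x_2|^2+\delta^2|x_1|^2.
\]
When $\delta>0$ this function is nonnegative, smooth, and compactly supported,
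and
\begin{align*}
  \LL_tk_\delta={}&a(t)\,\delta^2\big(4\delta^2|x_1|^2\theta''(q)+2d\,\theta'(q)\big)\\
  &-2\theta'(q)\Big[\langle b_t(x_1)-b_t(x_2),x_1-x_2\rangle+\delta^2\langle b_t(x_1),x_1\rangle\Big].
\end{align*}
All the terms vanish unless $\delta|x_1|\le R$. In that region the first line is
$O(\delta^2)$. By the monotonicity of $b_t$, used twice, the square bracket is at
least $\delta^2\langle b_t(0),x_1\rangle\ge-\delta R\,|b_t(0)|$. As
$\theta'\le0$, we conclude that
\[
  \LL_tk_\delta\ge-C_1\delta\quad\text{on }\Rd\times\Rd,\quad t\in[0,T],
\]
with $C_1$ independent of $\delta$.

\step2{conclusion.}
Let $\pi$ be a coupling of $\sigma^1_0,\sigma^2_0$. Since $k_0\ge k_\delta$,
Theorem \ref{thm:key} gives
\[
  \Gain{k_0}{\sigma^1_T}{\sigma^2_T}\ge\Gain{k_\delta}{\sigma^1_T}{\sigma^2_T}
  \ge\int k_\delta\,\d\pi-C_1\delta T.
\]
Letting $\delta\downarrow0$ by dominated convergence and then taking the
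supremum over $\pi$, we get
$\Gain{k_0}{\sigma^1_T}{\sigma^2_T}\ge\Gain{k_0}{\sigma^1_0}{\sigma^2_0}$. This
is \eqref{eq:goal}, because $\mathcal C_h=\theta(0)-\mathcal M_{k_0}$.

For uniqueness take $h(r)=\min(r,1)$. Then $\Cost h{\mu^1}{\mu^2}$ bounds
$|\int f\,\d\mu^1-\int f\,\d\mu^2|$ for every $1$-Lipschitz $f:\Rd\to[0,1]$, so
it vanishes only if $\mu^1=\mu^2$. If $\rho^1_0=\rho^2_0$, then \eqref{eq:goal}
gives $\sigma^1_T=\sigma^2_T$, that is, $\rho^1_T=\rho^2_T$. \qed

\begin{remark}
  Of the diffusion coefficient we used only the sign. The same proof therefore
  applies when $\Delta$ is replaced by $\nu\Delta$ with $\nu\ge0$, which
  includes the continuity equation.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:main}]
  Parts a) and b) follow from \eqref{eq:main} and the inequalities
  $h_{\lambda t}\ge h$ and $h_{\lambda t}\ge\rme^{p\lambda t}h$, respectively.
  For c), let $\mu^1,\mu^2$ be stationary and let $h(r)=\min(r,1)$. Estimate
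  \eqref{eq:main} for the cost $h_{-\lambda t}$ gives
  \[
    \Cost h{\mu^1}{\mu^2}\le\Cost{h_{-\lambda t}}{\mu^1}{\mu^2}
    \le\iint\min\big(\rme^{-\lambda t}|x_1-x_2|,1\big)\,\d\mu^1(x_1)\,\d\mu^2(x_2).
  \]
  The right side tends to $0$ as $t\uparrow+\infty$, so $\mu^1=\mu^2$.
\end{proof}

\end{document}
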